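\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\newtheorem{ex}{\bf Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathbf d_1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1. #2.}}

\begin{document}

\title[Convex homogenization for interacting particles]
{Convergence Rates in Convex Periodic Homogenization for Infinite Systems of Interacting Particles}
\author{Claude}
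\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider convex Hamilton--Jacobi equations for a continuum of indistinguishable particles in $\R^d$ that interact through the law of their fast variables. Homogenization at the rate $O(\e)$ is known in finite dimensions, for noninteracting particles, and for initial data that see only the mean configuration. We show that this rate fails in general, already for a mechanical Hamiltonian with a smooth pair potential and smooth data. For all bounded data that are Lipschitz in the $1$-Wasserstein distance, we prove the rate $\e^{(d+3)/(3d+3)}$ up to a logarithm. The exponent $2/3$ obtained for $d=1$ is optimal. For $d\ge2$, no exponent above $(d+4)/(3d+4)$ is possible, so the optimal exponent exceeds $1/3$ by a quantity of exact order $1/d$. For monotone interactions we prove the rate $O(\e)$. The main tool is an approximate Carath\'eodory theorem for rearrangements.
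\end{abstract}

\maketitle

\section{Introduction}

The least action of a large system of identical particles in a periodic medium solves a Hamilton--Jacobi equation in infinitely many variables. With $I=[0,1]^d$ and $V=L^2(I;\R^d)$, the problem is
\[
{\rm(CP)_\e}\quad
\begin{cases}
u^\e_t+H(\frac x\e,Du^\e)=0&\text{in }V\times(0,\infty),\\
u^\e(x,0)=u_0(x)&\text{on }V.
\end{cases}
\]
We take $H$ convex in the momentum, and we let $u_0$ depend on the whole distribution of the particles. The limiting problem is then infinite-dimensional as well:
\[
{\rm(\overline{CP})}\quad
\begin{cases}
u_t+\overline H(Du)=0&\text{in }V\times(0,\infty),\\
u(x,0)=u_0(x)&\text{on }V.
\end{cases}
\]
The question addressed here is how fast $u^\e$ converges to $u$.

In finite dimensions, homogenization goes back to Lions, Papanicolaou, and Varadhan \cite{LPV}. Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate $O(\e^{1/3})$ without convexity. For convex Hamiltonians, after the advances in \cite{MTY,Coop}, Tran and Yu \cite{TY} proved the optimal rate $O(\e)$. Their argument rests on a curve-cutting lemma of Burago \cite{Bur}, in which the number of cuts grows with the dimension.

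For infinite particle systems, weak KAM theory and the homogenization of action functionals were developed by Gangbo and Tudorascu \cite{GT1,GT2} and by Gomes and Nurbekyan \cite{GN}. Park \cite{Park1} proved the rate $O(\e^{1/3})$ for ${\rm(CP)_\e}$, without convexity, when $u_0$ depends only on the mean $\int_Ix$. For the same data and convex $H$, Park \cite{Park2} then obtained $O(\e)$. Ding, Ekren, Han, and Zitridis \cite{DEHZ} allow data that depend on the full law. They prove $O(\e)$ when the Hamiltonian contains no interaction, and $O(\e^{1/2})$ when the particles interact through their slow variables. In each of these convex results, the curve to be cut is finite-dimensional: it is the path of the mean, or the path of one particle. No such reduction is available for general data when the fast variables interact. We show that the rate in this case is really different.

\subsection{Motivation}
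We work in the framework of \cite{GN,Park1}. A point $x\in V$ places the particle with label $i\in I$ at $x(i)$. We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_\infty$ for the norms of $L^2$, $L^1$, and $L^\infty$. Let $\mu_x\in\mathcal P(\T^d)$ be the law of $x$ modulo $\Z^d$, and let $\dd$ be the $1$-Wasserstein distance. The following model is the basic example in \cite{Park1}.

\begin{ex}[Pair interactions]\label{ex1}
For $V_0,W_0\in W^{1,\infty}(\T^d)$, let
\[
H(x,p)=\frac12\|p\|^2+\int V_0\,d\mu_x+\frac12\iint W_0(y-y')\,d\mu_x(y)\,d\mu_x(y').
\]
\end{ex}

Such a system can have many collective modes of motion, with a barrier between any two of them. The effective equation mixes the modes freely. An actual trajectory of duration $1/\e$ pays for each change of mode, so it can use only a limited number of them. The rate of homogenization is decided by how well an average of many velocity profiles can be reproduced by a few, when the particles may be relabeled.

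\subsection{Main Assumptions}
We consider mean-field Hamiltonians
\[
H(x,p)=\int_Ih\bigl(x(i),p(i),\mu_x\bigr)\,di,
\]
where $h:\T^d\times\R^d\times\mathcal P(\T^d)\to\R$ satisfies, for some $C_0\ge1$,
\begin{align*}
&{\rm(A1)}\quad p\mapsto h(y,p,\mu)\ \text{is convex},\\
&{\rm(A2)}\quad C_0^{-1}|p|^2-C_0\le h(y,p,\mu)\le C_0(1+|p|^2),\\
&{\rm(A3)}\quad |h(y,p,\mu)-h(y',p,\mu')|\le C_0(1+|p|)\bigl(|y-y'|+\dd(\mu,\mu')\bigr).
\end{align*}
These conditions cover Example~\ref{ex1}, and they imply hypotheses (H1)--(H4) of \cite{Park1}. Of the initial data we require that, for some $M>0$,
\[
{\rm(I)}\quad u_0\ \text{is bounded and}\quad |u_0(x)-u_0(y)|\le M\|x-y\|_1 .
\]
This holds for every bounded $\dd$-Lipschitz function of the law of $x$ in $\R^d$, and in particular for the data in \cite{Park1,Park2}.

\subsection{Main Results}
Let $u^\e$ be the viscosity solution of ${\rm(CP)_\e}$, and set
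\[
\alpha_d:=\frac{d+3}{3d+3}.
\]

\begin{thm}\label{thm1}
Assume {\rm(A1)--(A3)} and {\rm(I)}. There is a convex, coercive, continuous, rearrangement-invariant $\overline H:V\to\R$, determined by $H$, such that the viscosity solution $u$ of ${\rm(\overline{CP})}$ satisfies
\[
-C\e\le u^\e(x,t)-u(x,t)\le C\e+C\,t^{1-\alpha_d}\,\e^{\alpha_d}\log^{1/3}\Bigl(2+\frac t\e\Bigr)
\]
for all $x\in V$, $t\ge0$, and $\e>0$. The constant $C$ depends only on $d$, $C_0$, and $M$.
\end{thm}

The upper bound cannot be replaced by $C\e$, however regular the problem is.

\begin{thm}\label{thm2}
Let $d\ge2$. There are $V_0,W_0\in C^\infty(\T^d)$, a datum $u_0(x)=\vartheta(\int_Ig(x(i))\,di)$ satisfying {\rm(I)} with $\vartheta$ and $g$ smooth, a point $x\in V$, and $C>0$ such that, for the Hamiltonian of Example~\ref{ex1},
\[
u^\e(x,1)-u(x,1)\ge\e^{2/3}e^{-C\sqrt{|\log\e|}}\qquad\text{for all small }\e>0 .
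\]
\end{thm}

Our third result shows how little room is left in Theorem~\ref{thm1}. Put
\[
\beta_1:=\frac23=\alpha_1,\qquad \beta_d:=\frac{d+4}{3d+4}\quad\text{for }d\ge2 .
\]

\begin{thm}\label{thm3}
For every $d\ge1$, there are $h$ satisfying {\rm(A1)--(A3)}, a rearrangement-invariant $u_0$ satisfying {\rm(I)}, and $c>0$ such that, along a sequence $\e\to0$,
\[
\sup_{\|x\|\le1}\bigl(u^\e(x,1)-u(x,1)\bigr)\ge c\,\e^{\beta_d}|\log\e|^{-12}.
\]
\end{thm}

\begin{rem}[The optimal exponent]
The optimal exponent is $2/3$ for $d=1$. It lies in $[\frac59,\frac35]$ for $d=2$ and in $[\frac12,\frac7{13}]$ for $d=3$. In every dimension it is larger than the exponent $1/3$ of \cite{CDI,Park1}, and the excess is of exact order $1/d$. Thus $1/3$ is the best dimension-free exponent even for convex Hamiltonians. We do not determine the exact exponent for $d\ge2$; the remaining gap $\beta_d-\alpha_d$ is at most $2/45$.
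\end{rem}

The finite-dimensional rate survives if the interaction is monotone in the sense of mean field games.

\begin{thm}\label{thm4}
In Theorem~\ref{thm1}, suppose that $h(y,p,\mu)=h_0(y,p)-F(\mu)$, where $F$ is convex under mixtures of measures. Then $|u^\e-u|\le C\e$ on $V\times[0,\infty)$.
\end{thm}

This applies to Example~\ref{ex1} when $W_0$ is even and its Fourier coefficients at nonzero frequencies are nonpositive. The case $F=0$ is the one treated in \cite{DEHZ}.

Section~\ref{sec2} constructs $\overline H$ and reduces the upper bounds to an estimate on the action. Section~\ref{sec3} contains the central step: after relabeling, any average of bounded velocity profiles is reproduced by $K$ of them with an error of about $K^{-1/2-3/(2d)}$. Section~\ref{sec4} turns this into trajectories and proves Theorems~\ref{thm1} and~\ref{thm4}. The examples are built in Section~\ref{sec5}.

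\section{The effective equation and regularity of minimizers}\label{sec2}

In Sections~\ref{sec2}--\ref{sec4}, $C$ depends only on $d$, $C_0$, and $M$, and $C_\rho$ may also depend on $\rho$.

\subsection{The effective Hamiltonian}
Let $\ell(y,v,\mu)=\sup_p\{p\cdot v-h(y,p,\mu)\}$. The supremum is attained with $|p|\le C(1+|v|)$. Hence $\ell$ also satisfies (A1)--(A3), with a larger constant. The Legendre transform of $H$ is $L(x,v)=\int_I\ell(x(i),v(i),\mu_x)\,di$. The action
\[
\A(\gamma):=\int_0^TL(\gamma,\dot\gamma)\,dt
\]
is continuous on $H^1([0,T];V)$, and all curves in $V$ are taken from this space.

By the theory of Crandall and Lions \cite{CL1,CL2}, ${\rm(CP)_\e}$ has a unique viscosity solution that is bounded and uniformly continuous on finite time intervals. By dynamic programming it is the value function (see \cite[Proposition 2.1]{Park1} and \cite[Section 2.1]{Park2}):
\begin{equation}\label{control}
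u^\e(x,t)=\inf\bigl\{u_0(\e\gamma(0))+\e\A(\gamma):\ \gamma(T)=x/\e\bigr\},\qquad T=t/\e .
\end{equation}
Define
\begin{align*}
A_T(v)&:=\inf\{\A(\gamma):\ \gamma(T)-\gamma(0)=Tv\},\\
\widehat A_T(v)&:=\inf_\gamma\bigl\{\A(\gamma)+M\|\gamma(T)-\gamma(0)-Tv\|_1\bigr\}.
\end{align*}
The growth of $\ell$ gives
\begin{equation}\label{growth}
C^{-1}\|v\|^2-C\le A_T(v)/T\le C(1+\|v\|^2).
\end{equation}

\begin{lem}\label{lem:move}
Let $T\ge1$, $\A(\gamma)\le\rho T$, and $y\in V$. There is a curve of duration $T$ from $y$ to $y+\gamma(T)-\gamma(0)$ with action at most $\A(\gamma)+C_\rho$.
\end{lem}

\begin{proof}
Translate $\gamma$ by an element of $L^2(I;\Z^d)$ so that $\|\gamma(0)-y\|\le\sqrt d$. On some unit time interval, $\int\|\dot\gamma\|^2\le C_\rho$. Run through that interval at double speed. Use the time saved to add a straight segment of duration $1/4$ at each end.
\end{proof}

Consequently, for $T,T'\ge1$ and $\|v\|,\|v'\|\le\rho$,
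\begin{equation}\label{subadd}
A_{T+T'}\Bigl(\frac{Tv+T'v'}{T+T'}\Bigr)\le A_T(v)+A_{T'}(v')+C_\rho .
\end{equation}
By Fekete's lemma, $\overline L(v):=\lim_{T\to\infty}A_T(v)/T$ exists, and
\begin{equation}\label{easy}
T\overline L(v)\le A_T(v)+C_\rho\qquad\text{for }T\ge1,\ \|v\|\le\rho .
\end{equation}
By \eqref{growth} and \eqref{subadd}, $\overline L$ is convex with two-sided quadratic growth, hence continuous. It is invariant under rearrangements because $L$ is. We define $\overline H$ to be its Legendre transform, which has the same properties. The control formula for ${\rm(\overline{CP})}$ and Jensen's inequality give
\begin{equation}\label{hopflax}
u(x,t)=\inf_{v\in V}\{u_0(x-tv)+t\overline L(v)\}.
\end{equation}

\begin{rem}
This agrees with the definition by the cell problem in \cite{Park1}. Suppose that $H(y,p+Dw)=c$ has a bounded Lipschitz viscosity solution $w$. The control formula for $w-ct$ gives $-cT=\inf_v\{A_T(v)-T\langle p,v\rangle\}+O(1)$. Dividing by $T$ and using \eqref{growth} and \eqref{easy}, we find $c=\overline H(p)$.
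\end{rem}

\begin{prop}\label{prop:reduce}
We have $u^\e\ge u-C\e$ everywhere, and $u^\e\le u+C\e$ for $t\le\e$. If $T=t/\e\ge1$, then
\[
u^\e(x,t)-u(x,t)\le C\e+\e\sup_{v\in V}\bigl(\widehat A_T(v)-T\overline L(v)\bigr).
\]
\end{prop}

\begin{proof}
By (I) and \eqref{growth}, both $u^\e$ and $u$ are within $Ct$ of $u_0$. This settles the case $t\le\e$. For the same reason, the infima in \eqref{control} and \eqref{hopflax} may be restricted to average velocities with $\|v\|\le C$. The lower bound then follows from \eqref{easy}.

Now let $\|v\|\le C$. A nearly optimal curve for $\widehat A_T(v)$ has action at most $CT$. By Lemma~\ref{lem:move}, it can be made to end at $x/\e$, with the same displacement, at a cost $C$. Using (I), we get $u^\e(x,t)\le u_0(x-tv)+\e\widehat A_T(v)+C\e$. Comparing with \eqref{hopflax} finishes the proof.
\end{proof}

\subsection{A uniform bound on individual speeds}
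Divide $I$ into $N$ equal dyadic cubes. Let $V_N\cong(\R^d)^N$ be the space of functions that are constant on each of them. For $v\in V_N$, we now write $v(i)$ for the value on the $i$th cube.

\begin{lem}\label{lem:speed}
There is $R=R(d,C_0,M)$ with the following property. For all $v\in V$ and $T\ge1$, there are $N$ and a curve $\Gamma:[0,T]\to V_N$ with $\|\dot\Gamma(t)\|_\infty\le R$ for all $t$, such that
\[
\A(\Gamma)+M\|\Gamma(T)-\Gamma(0)-Tv\|_1\le A_T(v)+1 .
\]
\end{lem}

\begin{proof}
By density, for large $N$ the infimum of the left side over curves in $V_N$ is less than $A_T(v)+1/2$. Mollify the function $(x,w)\mapsto\ell(x(i),w,\mu_x)$ on $\R^{dN}\times\R^d$ at scale $\eta\le1$, add $\eta|w|^2$, and call the result $\ell_i$. This changes the function by at most $C\eta(1+|w|^2)$. It keeps the periodicity and the quadratic bounds, and
\begin{equation}\label{influence}
|D_{x(j)}\ell_i(x,w)|\le C(1+|w|)(\delta_{ij}+1/N).
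\end{equation}
Minimize the left side with $L$ replaced by the Tonelli Lagrangian $\frac1N\sum_i\ell_i(x,\dot x(i))$. A minimizer $\Gamma=(\Gamma_i)$ exists and is a smooth solution of the Euler--Lagrange equations. It is enough to bound $|\dot\Gamma_i|$ by $C$, because we may then take $\eta$ small.

Let $p_i=D_w\ell_i(\Gamma,\dot\Gamma_i)$. By convexity and the quadratic bounds, $1+|p_i|$ and $1+|\dot\Gamma_i|$ are comparable. Varying the endpoint of one particle gives $|p_i(T)|\le M$. Conservation of energy then gives $\|\dot\Gamma(t)\|\le C$ for all $t$. By \eqref{influence}, it follows that
\begin{equation}\label{gronwall}
|\dot p_i|\le C(1+|p_i|).
\end{equation}

Fix $i$ and a unit interval $J\subset[0,T]$. On $J$, replace $\Gamma_i$ by a segment of length at most $\sqrt d$ with the same endpoints modulo $\Z^d$, and translate the later part of $\Gamma_i$ accordingly. By \eqref{influence}, the terms belonging to the other particles change in total by at most $C/N$. Minimality therefore yields
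\[
C^{-1}\int_J|\dot\Gamma_i|^2\le C+M\int_J|\dot\Gamma_i| .
\]
So $|p_i|\le C$ at some time in $J$. By \eqref{gronwall}, this holds throughout $J$.
\end{proof}

\section{Sparse averages of rearrangements}\label{sec3}

An $N\times N$ matrix $D$ acts on $V_N$ by $(Dv)(i)=\sum_jD_{ij}v(j)$. The doubly stochastic matrices are the averages of relabelings, and they do not increase $\|\cdot\|_\infty$. Set
\[
\kappa:=\frac12+\frac3{2d}\le2 .
\]

\begin{thm}\label{thm:sparse}
Let $v_1,\dots,v_n\in V_N$ satisfy $\|v_k\|_\infty\le1$. Let $c_1,\dots,c_n\in\R$, and let $\lambda$ be a probability vector. For every real $K\ge1$, there are a probability vector $a$ with at most $K$ nonzero entries and doubly stochastic matrices $D_k$ such that
\[
\sum_ka_kc_k\le\sum_k\lambda_kc_k,\qquad
\Bigl\|\sum_ka_kD_kv_k-\sum_k\lambda_kv_k\Bigr\|_1\le CK^{-\kappa}\sqrt{\log 2K}.
\]
The constant $C$ depends only on $d$.
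\end{thm}

Independent sampling, which is Maurey's method, gives only $K^{-1/2}$. The exponent $\kappa$ is the one for approximating zonoids in $\R^{d+1}$ by zonotopes \cite{BL,Mat}. As in those papers, we match low-order information exactly and treat the remainder by a random choice. The new difficulty is that the $v_k$ have no regularity, and $N$ is arbitrary. We create regularity by rearranging all $v_k$ to be monotone with respect to a single momentum, which is found by a fixed point argument.

The random choice is the partial coloring of Lovett and Meka \cite{LM}. We include the proof of the form that we need.

\begin{lem}\label{lem:LM}
Let $Y\subset\R^n$ be a subspace of codimension at most $n/4$. There is a random $\sigma\in Y\cap[-1,1]^n$ such that
\begin{equation}\label{subgauss}
\Prob(|b\cdot\sigma|>s|b|)\le2e^{-s^2/16}\qquad\text{for all }b\in\R^n,\ s>0,
\end{equation}
and such that, with probability at least $1/4$, at least $n/4$ coordinates equal $-1$.
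\end{lem}

\begin{proof}
Start a Brownian motion in $Y$ at the origin. Whenever a coordinate reaches $\pm1$, freeze it, and continue with increments in the subspace of $Y$ on which all frozen coordinates vanish. Let $\sigma$ be the position at time $8$. Then $b\cdot\sigma$ is the final value of a continuous martingale with quadratic variation at most $8|b|^2$, which gives \eqref{subgauss}.

While fewer than $n/2$ coordinates are frozen, the motion has dimension at least $n/4$. If this is still so at time $8$ with probability $\pi$, then $n\ge\E|\sigma|^2\ge2n\pi$. Thus $\pi\le1/2$. Since $\sigma$ and $-\sigma$ have the same law, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $n_0=n_0(d)$ be large. If $K<n_0$, it suffices to keep one index with the least $c_k$. Otherwise, discard the zero weights and suppose that $n>K$. We will reduce the number of nonzero weights to at most $7n/8$, without changing $\sum\lambda_kc_k$, with an error at most $Cn^{-\kappa}\sqrt{\log n}$. Products of doubly stochastic matrices are doubly stochastic, so this step can be repeated. Summing the errors then proves the theorem.

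Write $v=\sum\lambda_kv_k$. The set $\mathcal K=\{k:\lambda_k\le2/n\}$ has at least $n/2$ elements. With $C_1=C_1(d)$ large, put
\[
\eta=n^{-2},\qquad r=C_1n^{-1/d},\qquad\beta=C_1\sqrt{\log n}.
\]
Fix a continuous partition of unity $\chi_1,\dots,\chi_m$ on the closed ball of radius $2$ in $\R^d$, whose supports have diameter at most $r$, with $dm+2\le n/8$.

\step1{Monotone rearrangements}
Let $p\in V_N$ with $\|p\|_\infty\le1$. Let $\hat v_k$ maximize $\langle p,w\rangle-\frac\eta2\|w\|^2$ over the compact convex set of all $w=Dv_k$ with $D$ doubly stochastic. It is the projection of $p/\eta$ onto this set, so it depends continuously on $p$. Put $\hat v=\sum\lambda_k\hat v_k$. Comparing $\hat v_k$ with $v_k$, and with the vector obtained from $\hat v_k$ by exchanging two entries, we get
\begin{equation}\label{mono}
\langle p,v-\hat v\rangle\le\eta,\qquad (p(i)-p(j))\cdot(\hat v_k(i)-\hat v_k(j))\ge0 .
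\end{equation}

We group the labels by Minty's variable $z=p+\hat v$, as is done for regularized optimal transport in \cite{CPT,EN}. With the convention $0/0=0$, let
\[
S_{ij}:=\sum_{b=1}^m\frac{\chi_b(z(i))\,\chi_b(z(j))}{\sum_l\chi_b(z(l))}.
\]
The matrix $S$ is symmetric and doubly stochastic, and its rank is at most $m$. It is continuous in $p$, since each fraction is at most $\chi_b(z(i))$. If $S_{ij}>0$, then $|z(i)-z(j)|\le r$. By \eqref{mono}, in that case
\begin{equation}\label{cell}
|p(i)-p(j)|\le r,\qquad|\hat v(i)-\hat v(j)|\le r .
\end{equation}

\step2{Choice of the momentum}
Introduce parameters $\theta^{ij}_k=\theta_k^{ji}\in[0,1]$ for $k\in\mathcal K$, and define
\begin{gather*}
x_k^{ij}:=\lambda_k(\hat v_k(i)-\hat v_k(j)),\qquad
Q^{ij}:=\eta^2\,\mathrm{Id}+\sum_{k\in\mathcal K}(\theta_k^{ij})^2\,x_k^{ij}\otimes x_k^{ij},\\
w(i):=\hat v(i)-\sum_jS_{ij}\sum_{k\in\mathcal K}(1-\theta_k^{ij})\,x_k^{ij}.
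\end{gather*}
Thus $w$ is obtained by slightly mixing nearby labels. This mixing is a reserve that will absorb the random error in Step 4. Let $\Pi$ be the projection of each entry onto the closed unit ball of $\R^d$. Brouwer's theorem, applied to the pair $(p,\theta)$, gives a solution of
\[
p=\Pi(p+v-w),\qquad \theta_k^{ij}=\bigl(1+\beta\,|(Q^{ij})^{-1/2}x_k^{ij}|\bigr)^{-1}.
\]
The second equation is a variant of Lewis's change of density \cite{Lew}. We fix such a solution. From now on we omit the superscript $ij$, and sums of $x_k$ or $y_k$ run over $\mathcal K$. The vectors $y_k:=\theta_kQ^{-1/2}x_k$ satisfy
\begin{equation}\label{iso}
\beta|y_k|=1-\theta_k,\qquad\sum_ky_k\otimes y_k=\mathrm{Id}-\eta^2Q^{-1}.
\end{equation}
In particular, $\sum_k(1-\theta_k)^2\le d\beta^2$.

The equation for $p$ says that $\|v-w\|_1=\langle p,v-w\rangle$. Set $s_k=(p(i)-p(j))\cdot x_k$. By \eqref{mono} and symmetrization in $(i,j)$,
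\[
\|v-w\|_1\le\eta+\frac1{2N}\sum_{i,j}S_{ij}\sum_{k\in\mathcal K}(1-\theta_k)s_k .
\]
If $S_{ij}>0$, then \eqref{mono} and \eqref{cell} give $0\le s_k\le4r/n$ and $\sum_ks_k\le r^2$. Hence $\sum_ks_k^2\le4r^3/n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{reserve}
\|v-w\|_1\le\eta+\sqrt d\,\beta\,r^{3/2}n^{-1/2}\le Cn^{-\kappa}\sqrt{\log n}.
\end{equation}

\step3{Choice of the weights}
Apply Lemma~\ref{lem:LM} in $\R^{\mathcal K}$ to the subspace defined by
\begin{equation}\label{constraints}
\sum_k\sigma_k\lambda_k=0,\qquad\sum_k\sigma_k\lambda_kc_k=0,\qquad\sum_k\sigma_k\lambda_kS\hat v_k=0 .
\end{equation}
Its codimension is at most $dm+2\le\#\mathcal K/4$. For each pair $(i,j)$, let
\[
e=\sum_k\sigma_ky_k,\qquad G=\sum_k\sigma_k\,y_k\otimes y_k .
\]
Call the pair good if $|e|\le\beta/2$ and $G$ has operator norm at most $1/2$, and bad otherwise. By \eqref{iso}, each entry of $e$ has the form $b\cdot\sigma$ with $|b|\le1$. Each entry of $G$ has this form with $|b|\le1/\beta$. By \eqref{subgauss}, a given pair is bad with probability at most $n^{-2}$, provided $C_1$ is large. By Markov's inequality, we can fix $\sigma$ with at least $n/8$ coordinates equal to $-1$ and
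\begin{equation}\label{bad}
\frac1N\sum_{(i,j)\text{ bad}}S_{ij}\le10n^{-2}.
\end{equation}
Let $a_k=(1+\sigma_k)\lambda_k$ for $k\in\mathcal K$, and $a_k=\lambda_k$ otherwise. This is a probability vector with at most $7n/8$ nonzero entries, and $\sum a_kc_k=\sum\lambda_kc_k$.

\step4{Absorbing the error}
For a good pair, set
\[
\xi=(\mathrm{Id}+G)^{-1}e,\qquad t_k=\theta_k(1-y_k\cdot\xi).
\]
Since $|\xi|\le\beta$, we have $|y_k\cdot\xi|\le1-\theta_k$, and so $t_k\in[0,1]$. For a bad pair, set $t_k=\theta_k$. Exchanging $i$ and $j$ reverses the signs of $y_k$, $e$, and $\xi$, so $t_k^{ij}=t_k^{ji}$. Hence, for $k\in\mathcal K$, the vector
\[
w_k(i):=\hat v_k(i)-\sum_jS_{ij}(1-t_k^{ij})(\hat v_k(i)-\hat v_k(j))
\]
is the image of $\hat v_k$ under a symmetric stochastic matrix. Put $w_k=\hat v_k$ for $k\notin\mathcal K$. Then every $w_k$ has the form $D_kv_k$ with $D_k$ doubly stochastic.

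For $k\in\mathcal K$, we have $\lambda_kw_k(i)=\lambda_kS\hat v_k(i)+\sum_jS_{ij}t_kx_k$. The last condition in \eqref{constraints} therefore gives
\[
\sum_{k=1}^na_kw_k(i)-w(i)=\sum_jS_{ij}\Delta^{ij},\qquad
\Delta^{ij}:=\sum_k(1+\sigma_k)t_kx_k-\sum_k\theta_kx_k .
\]
For a bad pair, $|\Delta|\le\sum_k|x_k|\le2$. For a good pair, \eqref{iso} gives
\[
Q^{-1/2}\Delta=e-(\mathrm{Id}-\eta^2Q^{-1}+G)\xi=\eta^2Q^{-1}\xi ,
\]
so $|\Delta|=\eta^2|Q^{-1/2}\xi|\le\eta\beta$. By \eqref{bad}, $\|\sum a_kw_k-w\|_1\le(\beta+20)n^{-2}$. Together with \eqref{reserve}, this is the required reduction.
\end{proof}

\section{The rate of convergence}\label{sec4}

\subsection{Random curves with jumps}
Fix $N$, and let $R$ be as in Lemma~\ref{lem:speed}. A \emph{broken curve} is a right-continuous map $\gamma:[0,T]\to\T^d$ with finitely many jumps, which is $R$-Lipschitz between jumps. Its displacement is $\delta\gamma=\int_0^T\dot\gamma\,dt\in\R^d$; the jumps do not contribute.

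An \emph{ensemble} is a random pair $(\iota,\gamma)$ with finitely many outcomes, where $\gamma$ is a broken curve and the label $\iota$ is uniform on $\{1,\dots,N\}$. Its action and its mean displacement $w\in V_N$ are
\[
\A=\int_0^T\E\,\ell\bigl(\gamma(t),\dot\gamma(t),\operatorname{Law}\gamma(t)\bigr)\,dt,\qquad w(i)=\E[\delta\gamma\mid\iota=i].
\]
We write $\J$ for the expected number of jumps. A curve in $V_N$ with speeds at most $R$ defines an ensemble with the same action and $\J=0$. We use three operations.

\emph{Relabeling.} Given a doubly stochastic $D$, replace the label $j$ by $i$ with probability $D_{ij}$. This turns $w$ into $Dw$ and preserves $\A$ and $\J$.

\emph{Concatenation.} Couple two ensembles so that their labels agree, and run one after the other. Durations, actions, and mean displacements add, and at most one jump is created.

\emph{Splicing.} The Hobby--Rice theorem \cite{HR}, a close relative of Burago's lemma, states the following: for $f\in L^1([0,T];\R^d)$, there is $s:[0,T]\to\{\pm1\}$ with at most $d$ sign changes such that $\int sf=0$. Apply it to $f=\dot\gamma-\dot\gamma'$, where $\gamma,\gamma'$ are broken curves, and exchange the two curves at each sign change. Both new curves have displacement $\frac12(\delta\gamma+\delta\gamma')$, and together they have at most $2d$ new jumps. The \emph{splice} of $\gamma$ and $\gamma'$ is one of the new curves, chosen by a fair coin. At each time, it follows $\gamma$ or $\gamma'$ with equal probability.

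\begin{lem}\label{lem:realize}
For an ensemble of duration $T\ge1$ and any $v\in V$,
\begin{align}
\widehat A_T(v)&\le\A+M\|w-Tv\|_1+C\J+M\,\E|\delta\gamma-w(\iota)|,\label{real1}\\
\widehat A_T(v)&\le\A+M\|w-Tv\|_1+C\J+C\log 2T.\label{real2}
\end{align}
\end{lem}

\begin{proof}
Divide $(0,T]$ into intervals $(s,s']$ with lengths in $[1,2]$. On each interval containing a jump, replace $\gamma$ by a shortest geodesic from $\gamma(s)$ to $\gamma(s')$. Let $f(t)$ be the probability that $t$ lies in such an interval. Then $\int f\le2\J$, and the law of $\gamma(t)$ moves by at most $\sqrt d\,f(t)$ in $\dd$. All speeds are bounded. Hence the action changes by at most $C\J$, and the displacement changes by at most $C\J$ in mean.

Lift the new, continuous curves to $\R^d$. Divide the $i$th cube of $I$ among them according to their probabilities given $\iota=i$. This yields a curve in $V$ and proves \eqref{real1}.

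Next, replace $\gamma$ by its splice with a copy that is conditionally independent given $\iota$. This preserves $\A$ and $w$, increases $\J$ by at most $d$, and halves $\E|\delta\gamma-w(\iota)|^2$. The last quantity is initially at most $R^2T^2$. After $\lceil2\log_2T\rceil$ repetitions, \eqref{real1} gives \eqref{real2}.
\end{proof}

\subsection{Proofs of the upper bounds}
Fix $T\ge1$ and $v\in V$. Let $\Gamma$ be given by Lemma~\ref{lem:speed} for the duration $T^*=2^nT$. Set $\bar v=(\Gamma(T^*)-\Gamma(0))/T^*$ and $\bar c=\A(\Gamma)/T^*$. By the definition of $\overline L$, we can take $n$ so large that
\begin{equation}\label{long}
T\bar c+MT\|\bar v-v\|_1\le T\overline L(v)+1 .
\end{equation}
We must imitate $\Gamma$ in the much shorter time $T$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
We use Theorem~\ref{thm:sparse} to select pieces of $\Gamma$, take an integer number of copies of each, and treat the remainder at a finer scale. This way of handling remainders is due to Alexander \cite{Alex}; see also \cite{Coop}.

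\step1{Schedules}
Let $K\ge1$ be an integer, and put
\[
\tau_r=2^{-r}T/K,\qquad K_r=2^{-r/2}K,\qquad r_*=\lfloor2\log_2K\rfloor .
\]
A \emph{piece of generation $r$} is a relabeling of the restriction of $\Gamma$ to an interval of length $\tau_r$. Its velocity and its cost rate are its mean displacement and its action, divided by $\tau_r$. They are bounded by $R$ in $L^\infty$ and by $C$, respectively.

A \emph{schedule} is a finite list of pieces of one generation, with velocities $v_k$ and cost rates $c_k$, together with real numbers $t_k\ge0$. Its duration, displacement, and cost are $\sum t_k$, $\sum t_kv_k$, and $\sum t_kc_k$. We start by cutting $\Gamma$ into $2^nK$ pieces of generation $0$, each with $t_k=T/(2^nK)$. This schedule has duration $T_0=T$, displacement $T\bar v$, and cost $T\bar c$.

\step2{Extracting whole pieces}
For $r=0,\dots,r_*$, we do the following to the current schedule, which has generation $r$ and duration $T_r$.
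\begin{enumerate}
\item Use Theorem~\ref{thm:sparse} to keep at most $K_r$ pieces, suitably relabeled. The duration is unchanged and the cost does not increase. The displacement moves by at most $CT_rK_r^{-\kappa}\sqrt{\log2K}$ in $L^1$.
\item Set aside $\lfloor t_k/\tau_r\rfloor$ copies of the $k$th piece, and subtract their total duration from $t_k$. At most $T_r/\tau_r$ copies are set aside in all.
\item Replace each piece by its two halves, each with half of the remaining $t_k$. This preserves duration, displacement, and cost.
\end{enumerate}
The new duration satisfies $T_{r+1}\le K_r\tau_r=2^{-3r/2}T$. Since $\kappa\le2$,
\[
\sum_rT_r/\tau_r\le CK,\qquad\sum_rT_rK_r^{-\kappa}\le CTK^{-\kappa},\qquad T_{r_*+1}\le CTK^{-3}.
\]

\step3{Conclusion}
Concatenate all the copies that were set aside, followed by a constant curve of duration $T_{r_*+1}$. We obtain an ensemble of duration $T$ with
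\[
\J\le CK,\qquad\A\le T\bar c+CTK^{-3},\qquad\|w-T\bar v\|_1\le CTK^{-\kappa}\sqrt{\log2K}.
\]
By \eqref{real2} and \eqref{long},
\[
\widehat A_T(v)-T\overline L(v)\le C\bigl(K+\log2T+TK^{-\kappa}\sqrt{\log2K}\bigr).
\]
Choose $K=\lceil(T\sqrt{\log2T})^{1/(1+\kappa)}\rceil$. Since $1/(1+\kappa)=1-\alpha_d\le2/3$, the right side is at most $CT^{1-\alpha_d}\log^{1/3}2T$. Proposition~\ref{prop:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Here $\ell=\ell_0(y,v)+F(\mu)$. Given an ensemble of duration $2T'$, replace $\gamma$ by the splice of its first and second halves. The law of the position and velocity at time $t$ becomes the average of the old laws at times $t$ and $T'+t$. By the convexity of $F$, the new action is at most $\A/2$. The displacement of every curve is exactly halved, and the new value of $\J$ is at most $\J/2+d$.

Starting from $\Gamma$, do this $n$ times. The result has duration $T$, with $\A\le T\bar c$, $\J\le2d$, and $\delta\gamma=T\bar v(\iota)$. By \eqref{real1} and \eqref{long}, $\widehat A_T(v)\le T\overline L(v)+C$. Now apply Proposition~\ref{prop:reduce}.
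\end{proof}

\section{Lower bounds for the rate of convergence}\label{sec5}

In both examples, $T=1/\e$ and $u_0(y)=\vartheta(\int_Ig(y(i))\,di)$, where $g\ge0$ is Lipschitz. The function $\vartheta$ is smooth, nondecreasing, eventually constant, and equal to the identity on $[0,s_0]$. Its only purpose is to make $u_0$ bounded. If $x$ stays in a bounded set and $s_0$ is large, comparison with a constant curve shows that nearly optimal curves for $u^\e(x,1)$ start where $\int_Ig<s_0$. We therefore ignore $\vartheta$.

\subsection{A smooth pair potential}
Particles will either travel along a closed lane, as in Hedlund's example \cite{Hed}, or rest in wells. The occupation of the wells records the binary digits of the mass in the lane. Every mass in $[0,1/2]$ is equally good, but changing a digit has a price.

\begin{proof}[Proof of Theorem~\ref{thm2}]
The potentials will depend on the first two coordinates only, so we describe them on $\T^2$. By a \emph{pair energy} we mean a function $\int f_1\,d\mu+\iint f_2(y-y')\,d\mu\,d\mu$ with $f_1,f_2$ smooth. We construct a pair energy $F$ and take $H=\frac12\|p\|^2-F(\mu_x)$, so that $L=\frac12\|v\|^2+F(\mu_x)$.

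\step1{The lane and the wells}
Let $t_a=1/(20a)$ for $1\le a\le\infty$, and set
\[
X_0=\T\times\{0\},\qquad X_a=\{(t_a^2,\tfrac14+t_a)\},\qquad X=\bigcup_{0\le a\le\infty}X_a .
\]
For finite $a$, let $X_a'=X\setminus X_a$ and
\[
P_a=(X_a-X_a')\cup(X_a'-X_a),\qquad N_a=(X_a-X_a)\cup(X_a'-X_a').
\]
We claim that $\dist(P_a,N_a)\ge8\delta_a$, where $\delta_a=c(1+a)^{-4}$ and $c>0$ is small. For $a=0$, compare second coordinates. For $a\ge1$, let $g_a=t_a-t_{a+1}$. The second coordinates differ by at least $g_a$, unless both points are differences of wells. In that case, suppose that $(t_a^2-t^2,t_a-t)$ is within $\delta$ of $(t'^2-t''^2,t'-t'')$, where $t,t',t''\ne t_a$. Then
\[
t'-t''=t_a-t+O(\delta),\qquad t'+t''=t_a+t+O(\delta/g_a).
\]
Hence $g_a\le|t'-t_a|\le C\delta/g_a$, which proves the claim.

Choose smooth $\chi_a,b_a,\zeta_a:\T^2\to[0,1]$, with $C^k$ norms at most $C_k\delta_a^{-k}$, such that:
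\begin{itemize}
\item $\chi_a=1$ within $\delta_a$ of $X_a$, and $\chi_a=0$ within $\delta_a$ of $X_a'$;
\item $b_a=1$ within $2\delta_a$ of $P_a$, and $b_a=0$ within $2\delta_a$ of $N_a$;
\item $\zeta_a=0$ on $X$, and $\zeta_a=1$ at distance at least $\delta_a$ from $X$.
\end{itemize}
Let $\pi_X:\T^2\to X$ be a Borel nearest-point map. For $\mu\in\mathcal P(\T^2)$, put $m_a=\mu(\pi_X^{-1}X_a)$ and $Z_a=\int\zeta_a\,d\mu$. For distinct $a,a'\le n$, the pair energies
\[
\int\chi_a\,d\mu,\qquad\iint b_a(y-y')\,d\mu\,d\mu,\qquad\iint(b_ab_{a'})(y-y')\,d\mu\,d\mu
\]
are within $2Z_n$ of $m_a$, $2m_a(1-m_a)$, and $2m_am_{a'}$, respectively. It follows that every monomial of degree at most two in $m_0,\dots,m_n$, with either sign, is bounded above by a pair energy that equals it when $\mu(X)=1$. The $C^k$ norms of this pair energy are at most $C_k(1+n)^{4k}$.

\step2{The potential}
For $j\ge1$, set $\xi_j=4j^2m_{2j-1}$, $\xi_j'=4j^2m_{2j}$, and
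\begin{gather*}
B_j=(\xi_j+\xi_j'-1)^2+\xi_j\xi_j',\\
\Phi=\Bigl(m_0-\sum_{j\ge1}2^{-j-1}\xi_j\Bigr)^2+\sum_{j\ge1}e^{-\sqrt j}(B_j+Z_{2j}).
\end{gather*}
Since $\min(\xi_j,\xi_j')\le\sqrt{B_j}$, we have $\dist(\xi_j,\{0,1\})\le2\sqrt{B_j}$.

Choose $f\in C^\infty(\T^2)$ such that $\omega:=e_1+Df$ equals $e_1$ within $\delta_0$ of $X_0$ and vanishes within $\delta_0$ of $X_0'$. With $C_1=\max|\omega|^2$,
\begin{equation}\label{omega}
|\omega|^2\le\mathbf 1_{\pi_X^{-1}X_0}+C_1\zeta_0 .
\end{equation}
The total coefficient in $\Phi$ of the terms with largest index $n$ decays faster than any power of $n$. By Step 1, there is therefore a smooth pair energy $F$ with
\begin{equation}\label{F}
F\ge m_0-\tfrac12m_0^2+2C_1Z_0+\Phi,\qquad\text{with equality if }\mu(X)=1 .
\end{equation}

\step3{The effective value}
Let $r\in[0,1]$ be the first coordinate of the label. Set
\[
p=\sqrt{2(1-r)},\qquad\varphi=(1-2r)_+,\qquad x=(1+\varphi)\,p\,e_1 .
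\]
Let $g$ be smooth, convex, and Lipschitz, with $g(y)=\frac12|y|^2$ for $|y|\le2$.

Given $m\in[0,1/2]$, write $m=\sum2^{-j-1}\theta_j$ with $\theta_j\in\{0,1\}$. Let the particles with $r<m$ move along $X_0$ with velocity $pe_1$. Put mass $1/(4j^2)$ at rest in $X_{2j-\theta_j}$ for each $j$, and put the remaining mass in $X_\infty$. This is possible because $\sum1/(4j^2)<1/2$. Then $\Phi=0$, and both $F$ and the kinetic energy equal $\frac12\int_0^mp^2$. Hence $\overline L(\mathbf 1_{\{r<m\}}pe_1)\le\int_0^mp^2$.

Averaging over $m\in[0,1/2]$ and using convexity, we get $\overline L(\varphi pe_1)\le\int_0^1\varphi p^2$. By \eqref{hopflax},
\[
u(x,1)\le\bar u:=\int_0^1\bigl(\tfrac12+\varphi\bigr)p^2\,dr .
\]

\step4{A family of lower bounds}
Let $\gamma$ be a curve with $\gamma(T)=Tx$, and let
\[
E=T\int_Ig(\gamma(0)/T)\,di+\A(\gamma)-T\bar u .
\]
By \eqref{control}, it suffices to prove that $E\ge T^{1/3}e^{-C\sqrt{\log T}}$ for large $T$. Below, $m_0$, $\Phi$, and the other functions of $\mu$ are evaluated at $\mu_{\gamma(t)}$.

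Let $\psi$ be $1$-Lipschitz on $[0,1]$ and zero on $[1/2,1]$. Put $\Psi(m)=\int_0^m\psi$ and $q=\sqrt{2(1-r+\psi)}$. Then $q$ is nonincreasing and $q\le2$. Also $|q-p|\le|\psi|$, because $p,q\ge1$ on $[0,1/2]$. We use
\[
\tfrac12|\dot\gamma|^2=q\,\omega(\gamma)\cdot\dot\gamma-\tfrac12q^2|\omega(\gamma)|^2+\tfrac12|\dot\gamma-q\,\omega(\gamma)|^2 .
\]
The first term on the right integrates to $\langle qe_1,\gamma(T)-\gamma(0)\rangle+O(1)$. By \eqref{omega} and the monotonicity of $q$,
\[
\int_I\tfrac12q^2|\omega(\gamma)|^2\le\int_0^{m_0}\tfrac12q^2\,dr+2C_1Z_0=m_0-\tfrac12m_0^2+\Psi(m_0)+2C_1Z_0 .
\]
Moreover, $g(y)\ge qe_1\cdot y-\frac12q^2$, and
\[
\langle qe_1,x\rangle-\frac12\int_0^1q^2=\bar u+\int_0^1\varphi\psi-\frac12\int_0^1(1+\varphi)(q-p)^2\ge\bar u+\int_0^{1/2}(2\Psi-\psi^2).
\]
Combining these facts with \eqref{F}, we find $C$, independent of $\psi$, $\gamma$, and $T$, such that $E':=E+C$ satisfies
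\begin{equation}\label{dual}
E'\ge1+T\int_0^{1/2}(2\Psi-\psi^2)\,dr+\int_0^T\Bigl(\Phi-\Psi(m_0)+\tfrac12\|\dot\gamma-q\,\omega(\gamma)\|^2\Bigr)dt .
\end{equation}

\step5{Counting the modes}
Let $J=\lceil\log_2T\rceil$. We write $\Omega$ for any factor bounded by $Ce^{C\sqrt J}$. Call a time good if $\Phi\le cJ^{-2}e^{-\sqrt J}$, with $c$ small, and let $\mathcal B$ be the set of all other times. Taking $\psi=0$ in \eqref{dual}, and using $\|\dot\gamma\|\le C+\|\dot\gamma-p\,\omega(\gamma)\|^2$, we get
\begin{equation}\label{badtimes}
\int_0^T\Phi\,dt\le E',\qquad|\mathcal B|+\int_{\mathcal B}\|\dot\gamma\|\,dt\le\Omega E'.
\end{equation}
Consider the curve $\tilde\xi$ in $\R^J$ with coordinates $\tilde\xi_j=4j^2\int\chi_{2j-1}\,d\mu_{\gamma(t)}$. Its speed in the maximum norm is at most $CJ^6\|\dot\gamma\|$. At a good time, $(\xi_j)_{j\le J}$ and $\tilde\xi$ are both within $1/4$ of the same vertex $\theta(t)\in\{0,1\}^J$. To pass between the $1/4$-neighborhoods of two vertices, $\tilde\xi$ must cover a distance $1/2$ during $\mathcal B$. Hence $\theta(t)$ takes at most $K$ values, for some integer $1\le K\le\Omega E'$.

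Let $\Sigma$ be the set of the corresponding numbers $\sum_{j\le J}2^{-j-1}\theta_j$. At good times,
\begin{equation}\label{near}
\dist(m_0,\Sigma)\le\sqrt\Phi+\sum_{j\le J}2^{-j}\sqrt{B_j}+CJ^22^{-J}\le\Omega\bigl(\sqrt\Phi+T^{-1}\bigr).
\end{equation}

\step6{Conclusion}
Divide $[0,1/2]$ into $6K$ intervals of length $\delta=1/(12K)$. At least half of them are at distance at least $\delta$ from $\Sigma$. Let $\Psi(r)=\frac1{20}\delta^2\sin^2(\pi r/\delta)$ on these intervals, and $\Psi=0$ elsewhere. Then $\psi=\Psi'$ is admissible in Step 4, and
\[
\int_0^{1/2}(2\Psi-\psi^2)\ge cK^{-2},\qquad\Psi\le\min\{1,\dist(\cdot,\Sigma)^2\}.
\]
By \eqref{badtimes} and \eqref{near}, $\int_0^T\Psi(m_0)\,dt\le\Omega E'$. Now \eqref{dual} gives $TK^{-2}\le\Omega E'$. Since $K\le\Omega E'$, we conclude that $T\le\Omega E'^3$, as required.
\end{proof}

\subsection{Dependence on the dimension}
For Theorem~\ref{thm3}, we need many modes whose velocity profiles are far from linearly dependent. Let $\nu=2$ if $d=1$, and $\nu=\frac12+\frac2d$ if $d\ge2$. Then $\beta_d=\nu/(1+\nu)$.

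\begin{lem}\label{lem:pattern}
For each $n\ge2$, there are points $P_1,\dots,P_m$ in the closed unit ball of $\R^d$, a radius $\rho\in(0,1]$, and convex $1$-Lipschitz functions $\psi_1,\dots,\psi_n$ with the following properties. Each $\psi_k$ is affine on each $B(P_b,\rho)$ and satisfies $|\psi_k(0)|\le1$. Moreover, whenever $\sum_ky_k=0$,
\[
\frac\rho m\sum_{b=1}^m\Bigl|\sum_ky_kD\psi_k(P_b)\Bigr|\ge\frac{c(d)}{n^\nu\log n}\sum_k|y_k| .
\]
\end{lem}

\begin{proof}
For $d=1$, take $m=n$, $P_b=b/n$, $\rho=1/(2n)$, and $\psi_k(q)=(q-P_k+\rho)_+$. The inner sums are the partial sums of $y$. Their absolute values add up to at least $\frac12\sum|y_k|$.

Let $d\ge2$ and $m=\lceil Cn\log n\rceil$. We first find signs $\xi_{kb}$ such that
\begin{equation}\label{kashin}
\frac1m\sum_b\Bigl|\sum_ky_k\xi_{kb}\Bigr|\ge\frac{|y|}{32}\qquad\text{for all }y\in\R^n .
\end{equation}
This is a weak form of Kashin's theorem. Choose the signs independently, and let $|y|=1$. By the Paley--Zygmund inequality, each inner sum has modulus at least $1/2$ with probability at least $3/16$. Hence the left side is at least $1/16$, except with probability $e^{-cm}$. It is $\sqrt n$-Lipschitz in $y$, so a union bound over a net of $(C'\sqrt n)^n$ unit vectors gives \eqref{kashin}.

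Choose $8\rho$-separated points $P_b\in B(0,1/2)$, with $\rho=cm^{-1/d}$, and set
\[
\psi_k(q)=\max_b\Bigl\{\tfrac12|q|^2-\tfrac12|q-P_b|^2+\rho\,\xi_{kb}\,e_1\cdot(q-P_b)\Bigr\}.
\]
Each term is affine in $q$, and the $b$th term is the largest on $B(P_b,\rho)$. Thus $D\psi_k(P_b)=P_b+\rho\,\xi_{kb}e_1$. The claim follows from \eqref{kashin}, since $|y|\ge n^{-1/2}\sum|y_k|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
We take $g(y)=|y|$ and $\eta=1/100$. For $j\ge4$, let $n_j=2^{2^j}$ and $z_j=16^{-j}$.

\step1{The Hamiltonian}
Let $\tau_{jk}$, $1\le k\le n_j$, enumerate the measures
\[
(1-2^{-j})\delta_0+4^{-j}\sum_{l=1}^{2^j}\delta_{y_l},\qquad y_l=\bigl(\tfrac14+2^{-j-2}(2l-\theta_l)\bigr)e_1,\quad\theta_l\in\{0,1\}.
\]
The distance from $\tau_{jk}$ to any other $\tau_{j'k'}$ with $j'\ge j$ is at least $8^{-j}/4$. Let $\sigma_{jk}$ be the average of $\tau_{jk}$ and the Lebesgue measure on $\T^d$. By Kantorovich duality, the corresponding distances between the $\sigma_{jk}$ are at least $8^{-j}/8\ge2z_j$. Thus the open $\dd$-balls $B(\sigma_{jk},z_j)$ are disjoint.

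For each $j$, apply Lemma~\ref{lem:pattern} with $n=n_j$, and set
\[
G_{jk}(q)=\Bigl(q\cdot e_1-\tfrac12+\eta^2\psi_k\bigl((q-e_1)/\eta\bigr)\Bigr)_+ .
\]
This function is convex and $(1+\eta)$-Lipschitz. It vanishes on $B(0,1/4)$, and it is affine on each $B(e_1+\eta P_b,\eta\rho)$. Let $P^j\in V$ vanish on half of $I$ and equal $e_1+\eta P_b$ on a set of measure $1/(2m)$, for each $b$. Then $c_{jk}:=\int_IG_{jk}(P^j)-\frac18$ lies in $(0,1)$. Define
\[
h(p,\mu)=(|p|-1)_+^2+\sum_{j,k}\bigl(z_j-\dd(\mu,\sigma_{jk})\bigr)_+\,z_j\bigl(G_{jk}(p/z_j)-c_{jk}\bigr).
\]
For each $\mu$, at most one term of the sum is nonzero. Also $z_j|G_{jk}(p/z_j)-c_{jk}|\le1+2|p|$. Hence (A1)--(A3) hold.

\step2{The modes}
Fix $j$. Write $n=n_j$, $z=z_j$, $p=zP^j$, and $U_k=DG_{jk}(P^j)\in V$. Let $q=p+\zeta$ with $\|\zeta\|_\infty\le\eta\rho z$. Then $|\langle\zeta,U_k\rangle|\le\eta z$.

In $H(y,q)$, the term $(|q|-1)_+^2$ vanishes. The terms with index $j'<j$ are nonpositive, since $\|q\|_\infty<z_{j'}/4$. Those with $j'>j$ contribute at most $z_{j'}(1+\eta)\|q\|_1\le z^2/16$. The term $(j,k)$ equals
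\[
\bigl(z-\dd(\mu_y,\sigma_{jk})\bigr)_+\bigl(z/8+\langle\zeta,U_k\rangle\bigr).
\]
Say that $y\in V$ is in mode $k$ if $\dd(\mu_y,\sigma_{jk})\le z/2$. For every $k$, we obtain
\begin{equation}\label{modes}
H(y,q)-\frac{z^2}8-z\langle\zeta,U_k\rangle\le
\begin{cases}0&\text{if $y$ is in mode $k$},\\-z^2/32&\text{if $y$ is in no mode}.\end{cases}
\end{equation}

Distribute the half of the particles with $P^j=0$ according to $\tau_{jk}$. Distribute each of the other $m$ groups uniformly on $\T^d$. If the system moves with velocity $zU_k$, its law remains $\sigma_{jk}$. Along this motion, $H(\cdot,p)=z^2/8$ and $zU_k$ is a subgradient of $H$ at $p$. Therefore $\overline L(zU_k)\le\langle p,zU_k\rangle-z^2/8$. Let $x=\frac zn\sum_kU_k$, so that $\|x\|\le1$. By convexity and \eqref{hopflax} with $v=x$,
\[
u(x,1)\le\bar u:=\langle p,x\rangle-z^2/8 .
\]

\step3{Conclusion}
Let $T=n^{1+\nu}$. For a curve with $\gamma(T)=Tx$, put $E=\|\gamma(0)\|_1+\A(\gamma)-T\bar u$. Since $\|\gamma(0)\|_1\ge\langle q,\gamma(0)\rangle$,
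\begin{equation}\label{dual2}
E\ge T\langle\zeta,x\rangle+\int_0^T\Bigl(L(\gamma,\dot\gamma)-\langle q,\dot\gamma\rangle+\frac{z^2}8\Bigr)dt .
\end{equation}
First take $\zeta=0$. By \eqref{modes}, the integrand is nonnegative, and it is at least $z^2/32$ on the set $\mathcal B$ of times at which $\gamma$ is in no mode. It is also at least $\|\dot\gamma\|-C$. Thus $\int_{\mathcal B}\|\dot\gamma\|\le CE/z^2$. To pass from one mode to another, $\gamma$ must cover a distance at least $z$ during $\mathcal B$. So at most $1+CE/z^3$ modes are visited.

If more than $n/2$ modes are visited, then $E\ge cnz^3$. Otherwise, choose a measurable function $k(t)$ with at most $n/2$ values that equals the mode of $\gamma(t)$ outside $\mathcal B$. Let $a_k$ be the fraction of time during which $k(t)=k$, and put $y_k=1/n-a_k$. Then $\sum y_k=0$ and $\sum|y_k|\ge1$. By \eqref{modes} and \eqref{dual2}, $E\ge Tz\langle\zeta,\sum y_kU_k\rangle$. Maximizing over $\zeta$ and applying Lemma~\ref{lem:pattern}, we obtain
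\[
E\ge T\eta\rho z^2\Bigl\|\sum_ky_kU_k\Bigr\|_1\ge\frac{cTz^2}{n^\nu\log n}=\frac{cnz^2}{\log n}.
\]
Since $z=(\log_2n)^{-4}$, in both cases $E\ge cn(\log n)^{-12}$. With $\e=n_j^{-1-\nu}$, formula \eqref{control} gives
\[
u^\e(x,1)-u(x,1)\ge c\,\e\,n(\log n)^{-12}\ge c\,\e^{\beta_d}|\log\e|^{-12}.\qedhere
\]
\end{proof}

\end{document}
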